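\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[An elementary bound on TC of discriminantal varieties]
{An elementary proof of the upper bound on the topological complexity of discriminantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bianchi's upper bound on the equivariant topological complexity of the
complement of a hypersurface in $\C^m$. Equivariant Morse theory and cell structures are replaced by
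a self-map of rank at most $m$ and one application of Sard's theorem.
\end{abstract}

\maketitle

\section{Introduction}
Topological complexity counts the continuous rules that are needed to join any two points of a space
by a path. It is due to Farber \cite{Farber}, and its version for spaces with symmetry is due to
Colman and Grant \cite{CG12}.

\begin{defn}[Equivariant topological complexity]
Let a topological group $G$ act on a path-connected space $X$, diagonally on $X\times X$, and pointwise
on the path space $X^{[0,1]}$. A \emph{motion rule} on an invariant open set $U\subset X\times X$ is a
continuous equivariant map $U\to X^{[0,1]}$ sending each $(p,q)$ to a path from $p$ to $q$. We write
$\TC_G(X)$ for the least $k$ such that $X\times X$ is a union of $k+1$ invariant open sets carrying
motion rules. For the trivial group we write $\TC(X)$.
\end{defn}

Forgetting the action gives $\TC(X)\leq\TC_G(X)$. We are concerned with the following spaces and
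actions, named as in \cite{Bianchi}.

\begin{defn}
A \emph{discriminantal variety} is a space $\V=\set{z\in\C^m\mid\Delta(z)\neq0}$, where $\Delta$ is a
non-zero complex polynomial. An action of the torus $\T^s=(\mathbb{S}^1)^s$ on $\V$ is
\emph{by scalar multiplication} if it has the form
\[
 \theta\cdot z=\big(\theta_1^{\xi_{1,j}}\cdots\theta_s^{\xi_{s,j}}z_j\big)_{1\leq j\leq m},
\]
where each row of the integer matrix $(\xi_{i,j})$ is a system of weights for $z_1,\dots,z_m$ with respect
to which $\Delta$ is weighted homogeneous.
\end{defn}

The main examples are the space $F_n$ of ordered $n$-tuples of distinct points of $\C$ and the space
$C_n$ of $n$-element subsets of $\C$, on which the circle $\T=\T^1$ acts by rotation. Farber and Yuzvinsky
\cite{FY} showed that $\TC(F_n)=2n-3$. The inequality $\TC(C_n)\geq 2n-3$ follows from work of Bianchi
and Recio-Mitter \cite{BianchiRecio} and of Bianchi \cite{Bianchi:HcPn}. The next result is therefore sharp.

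\begin{thm}[Bianchi {\cite[Theorem 1.5]{Bianchi}}]
\label{thm:upperbound}
If $n\geq2$, then both $\TC_{\T}(F_n)$ and $\TC_{\T}(C_n)$ are at most $2n-3$.
\end{thm}

It is a consequence of the main theorem of \cite{Bianchi}, of which we give a new proof.

\begin{thm}[Bianchi {\cite[Theorem 1.6]{Bianchi}}]
\label{thm:main}
Let $s\geq0$, and let $\T^s$ act by scalar multiplication on a discriminantal variety $\V\subset\C^m$,
with stabilisers of dimension at most $t$. Then
\[
 \TC(\V)\leq\TC_{\T^s}(\V)\leq 2m-s+t.
\]
\end{thm}

The only earlier proof that we know is the original one, which builds an equivariant CW model of
$\V\times\V$. It uses the finiteness of the number of components of a semi-algebraic set, Wasserman's
density and handle decomposition theorems for invariant Morse functions \cite{Wasserman}, Illman's
equivariant triangulation theorem \cite{Illman} and equivariant cellular approximation. It then passes from
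the model to $\TC_{\T^s}$ through the equivariant Lusternik--Schnirelmann category. General dimension bounds
such as \cite[Theorem 2.28]{AD} concern this last step, and take the model as input.

Our proof needs none of these results. We deform the identity of $\V$ equivariantly to a smooth map of
rank at most $m$, by repeatedly minimising a function along directions in which it is convex. The function
may have degenerate critical points and a non-compact critical set, so it does not have to be perturbed.
Sard's theorem then turns the bound on the rank into a bound on the number of motion rules.

Several ingredients are borrowed. The function is the one used in \cite{Bianchi}, and the estimate on its
Hessian goes back to Andreotti and Frankel \cite{AF}. Solving for the non-degenerate variables near a
critical point is the first step of the splitting lemma \cite{GM}, and crossing a level by finitely many local
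moves is in the spirit of the bump method of Andreotti and Grauert \cite{AG}. The open sets $W_S$ of
Section~\ref{sec:strategy} come from a classical refinement trick, usually attributed to Milnor (see
\cite[Lemma A.4]{CLOT}). Grant \cite[Theorem 5.2]{Grant} used this refinement on an orbit space to lower
the dimension bound on $\TC$ of a closed manifold by the dimension of an orbit.

Section~\ref{sec:actions} lists the textbook facts that we use. Section~\ref{sec:strategy} deduces
Theorem~\ref{thm:main} from the existence of the map of low rank, and Section~\ref{sec:good} constructs
this map. Theorem~\ref{thm:upperbound} is derived in Section~\ref{sec:applications}, and
Section~\ref{sec:outlook} comments on the scope of the argument.

\section{Group actions and smooth maps}
\label{sec:actions}
We fix $\V$ and the action as in Theorem~\ref{thm:main}, and put $G=\T^s$. Note that $G$ acts on $\C^m$ by
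unitary maps preserving $|\Delta|$. Every orbit in $\V$, and hence every orbit in $\V\times\V$, has dimension
at least $s-t$. Smooth means $C^\infty$, and the \emph{rank} of a smooth map at a point is the rank of its
differential. Ranks, dimensions and orthogonal complements are taken over $\R$.

Besides the implicit function theorem and the flow of a compactly supported vector field, we use three facts.
\begin{itemize}
\item \emph{Sard's theorem} \cite{Sard}. If a smooth map from an open subset of a Euclidean space to $\R^k$
has rank less than $k$ everywhere, then its image has measure zero.
\item \emph{Partitions of unity.} Given a finite cover of $\V\times\V$ by invariant open sets $U_j$, there are
smooth invariant functions $\rho_j\geq0$ with sum $1$, such that $\rho_j$ vanishes outside $U_j$. They are
obtained by averaging an ordinary partition of unity over $G$.
\item \emph{Tubular neighbourhoods} (see \cite[VI.2]{Bredon}). Let $p\in\V$ have stabiliser $H$, and let
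$N=T_p(G\cdot p)^\perp\subset\C^m$. For every sufficiently small $H$-invariant open neighbourhood $O$ of $0$
in $N$, the map
\[
 G\times_H O\to\V,\qquad[\theta,w]\mapsto\theta\cdot(p+w),
\]
is a diffeomorphism onto an open set, called a \emph{tube}. This is the ordinary tubular neighbourhood
theorem for the compact submanifold $G\cdot p$ of $\C^m$, whose normal bundle is $G\times_HN$.
\end{itemize}

\section{Strategy of proof of Theorem \ref{thm:main}}
\label{sec:strategy}
The following proposition will be proved in Section~\ref{sec:good}.

\begin{prop}
\label{prop:main}
The identity of $\V$ is equivariantly homotopic to a smooth equivariant map $\Phi\colon\V\to\V$ of rank at
most $m$ at every point.
\end{prop}

To deduce the theorem we start from some finite system of motion rules, whose number does not matter. The
usual proof that $\V$ is connected provides one.

\begin{lem}
\label{lem:arcs}
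Let $D=\deg\Delta$. Then $\V\times\V$ is covered by invariant open sets $U_0,\dots,U_D$ carrying motion rules.
\end{lem}
\begin{proof}
For $0\leq j\leq D$ consider the arc $\gamma_j(\tau)=\tau+\sqrt{-1}\,j\tau(1-\tau)$, $\tau\in[0,1]$. These arcs
join $0$ to $1$ in $\C$ and are otherwise disjoint. Let $U_j$ be the open set of pairs $(p,q)$ for which the path
\[
 \tau\mapsto p+\gamma_j(\tau)(q-p)
\]
stays in $\V$. As $G$ acts $\C$-linearly, $U_j$ is invariant and this formula is a motion rule on it.
For any $p,q\in\V$, the polynomial $\zeta\mapsto\Delta(p+\zeta(q-p))$ is non-zero at $0$ and $1$ and has at most
$D$ roots. So one of the $D+1$ arcs contains no root, and $(p,q)$ lies in the corresponding $U_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d=2m-s+t$ and $\Psi=\Phi\times\Phi$. Each set $\Psi^{-1}(U_j)$ carries a motion rule: follow the homotopy
from $p$ to $\Phi(p)$, the rule of $U_j$ from $\Phi(p)$ to $\Phi(q)$, and the homotopy backwards from $\Phi(q)$ to
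$q$. Let $\rho=(\rho_0,\dots,\rho_D)$ be a smooth invariant partition of unity for $U_0,\dots,U_D$, and let
\[
 f=(f_0,\dots,f_D)=\rho\circ\Psi\colon\V\times\V\to\R^{D+1}.
\]

\emph{The map $f$ has rank at most $d$.} Indeed, the image of the differential of $\Psi$ at a point $x$ has
dimension at most $2m$. By equivariance it contains the tangent space to the orbit of $\Psi(x)$. This subspace
has dimension at least $s-t$, and the differential of $\rho$ vanishes on it.

Hence, for every $S\subset\set{0,\dots,D}$ with $|S|=d+2$, the map
\[
 (\V\times\V)\times\R\to\R^S,\qquad(x,\lambda)\mapsto(f_j(x)-\lambda)_{j\in S},
\]
has rank at most $d+1$, and its image has measure zero by Sard's theorem. Choose
$a_0,\dots,a_D\in(0,\frac1{D+1})$ such that $(a_j)_{j\in S}$ avoids this image for every such $S$, and put
$b_j=f_j-a_j$. Then \emph{at no point do $d+2$ of the functions $b_j$ take the same value.} Moreover
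$\max_jb_j>0$ everywhere, because $\sum_jb_j>0$.

For non-empty $S\subset\set{0,\dots,D}$ consider the invariant open set
\[
 W_S=\set{x\in\V\times\V\mid b_i(x)>0\text{ for }i\in S,\ \text{and }b_i(x)>b_j(x)\text{ for }i\in S,\ j\notin S}.
\]
It lies in $\Psi^{-1}(U_i)$ for any $i\in S$, so it carries a motion rule. If $S\neq S'$ have the same size, then
$W_S$ and $W_{S'}$ are disjoint: for $i\in S\setminus S'$ and $j\in S'\setminus S$ we have $b_i>b_j$ on the first
set and $b_j>b_i$ on the second. Thus each of the $d+1$ invariant open sets
\[
 \bigsqcup_{|S|=k}W_S,\qquad 1\leq k\leq d+1,
\]
carries a motion rule. They cover $\V\times\V$: a point $x$ lies in $W_S$ for $S$ the set of indices $j$
maximising $b_j(x)$, and this set has at most $d+1$ elements.
\end{proof}

\section{A good self-map of \texorpdfstring{$\V$}{V}}
\label{sec:good}
To prove Proposition~\ref{prop:main} we use the smooth, positive, invariant function
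\[
 g\colon\V\to\R,\qquad g(z)=|z|^2+|\Delta(z)|^{-2}.
\]
Each sublevel set $\V_c=\set{g\leq c}$ is compact, since it is bounded and is cut out in $\C^m$ by the closed
condition $(c-|z|^2)|\Delta(z)|^2\geq1$.

\begin{lem}
\label{lem:hessian}
Let $p\in\V$, and let $E\subset\C^m$ be the sum of the eigenspaces of the real Hessian of $g$ at $p$ with
positive eigenvalue. Then $\dim E\geq m$.
\end{lem}
\begin{proof}
Let $Q$ be the Hessian quadratic form. For $v\in\C^m$, the number $Q(v)+Q(\sqrt{-1}\,v)$ is the Laplacian at $0$
of the function $\zeta\mapsto g(p+\zeta v)$. For a holomorphic function $\eta$ of one variable, the Laplacian of
$|\eta|^2$ is $4|\eta'|^2$. Therefore $Q(v)+Q(\sqrt{-1}\,v)\geq4|v|^2$. As $Q\leq0$ on $E^\perp$, we get
$E^\perp\cap\sqrt{-1}\,E^\perp=0$, and so $\dim E^\perp\leq m$.
\end{proof}

\begin{defn}
Let $c\in\R$. A \emph{$c$-descent} is a smooth equivariant map $\phi\colon\V\to\V$ which is equivariantly
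homotopic to the identity relative to $\V_c$, and which satisfies $g(\phi(p))<g(p)$ whenever $\phi(p)\neq p$.
It is \emph{active} at $p$ if $\phi(p)\neq p$, or if $\phi$ has rank at most $m$ on a neighbourhood of $p$.
\end{defn}

The points at which a $c$-descent is active form an open set. A composition of $c$-descents is again a
$c$-descent, and \emph{it is active wherever one of its factors is}. Indeed, if the composition fixes $p$, then
every factor fixes $p$, since otherwise $g$ would drop. A factor which is active at $p$ then has rank at most $m$
near $p$, and so does the composition, by the chain rule.

\begin{lem}
\label{lem:local}
If $g(p)>c$, then some $c$-descent is active at $p$.
\end{lem}
\begin{proof}
Suppose first that $\nabla g(p)\neq0$. Take a smooth function $\beta\geq0$ on $\R$ with compact support in
$(c,\infty)$ and $\beta(g(p))>0$. The vector field $-(\beta\circ g)\nabla g$ is invariant and has compact support.
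Its time-one map is a $c$-descent which moves $p$.

Suppose now that $\nabla g(p)=0$. Let $H$ and $N$ be as in Section~\ref{sec:actions}, and $E$ as in
Lemma~\ref{lem:hessian}. Since $\nabla g$ vanishes along $G\cdot p$, the space $T_p(G\cdot p)$ lies in the kernel of
the Hessian, so $E\subset N$. Write $N=E'\oplus E$, with $E'$ orthogonal to $E$. Both summands are $H$-invariant,
because $H$ preserves the Hessian and the metric.

Choose open balls $B'\subset E'$ and $B\subset E$ centred at $0$, so small that $B'\times B$ defines a tube disjoint
from $\V_c$, and that for each $u\in B'$ the function
\[
 g_u\colon B\to\R,\qquad g_u(v)=g(p+u+v),
\]
has positive definite Hessian everywhere. The origin is a critical point of $g_0$. By the implicit function theorem,
after shrinking $B'$ there is a smooth map $\sigma\colon B'\to B$ such that $\sigma(u)$ is a critical point of $g_u$.
By strict convexity $\sigma(u)$ is the unique minimum point of $g_u$; in particular $\sigma$ is $H$-equivariant.

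Let $\chi\colon N\to[0,1]$ be a smooth radial function, equal to $1$ near $0$ and with compact support in
$B'\times B$. For $\tau\in[0,1]$, the formula
\[
 (u,v)\mapsto\big(u,\ v+\tau\chi(u,v)(\sigma(u)-v)\big)
\]
defines an $H$-equivariant self-map of $B'\times B$. It induces a smooth $G$-equivariant self-map of the tube, which is
the identity outside a compact set. We extend it by the identity to $\phi_\tau\colon\V\to\V$. Whenever $\phi_1$ moves a
point, it moves $v$ along the segment towards the minimum point of the strictly convex function $g_u$, so $g$ drops.
Hence $\phi_1$ is a $c$-descent. It maps a neighbourhood of $p$ into the submanifold
$G\times_H\operatorname{graph}(\sigma)$ of the tube, whose dimension is $2m-\dim E\leq m$. So $\phi_1$ is active at $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We construct smooth equivariant maps $\Phi_l\colon\V\to\V$, for integers $l\geq0$, such that $\Phi_l$ has rank at most
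$m$ at every point of $\V_l$, and $\Phi_{l+1}$ is equivariantly homotopic to $\Phi_l$ relative to $\V_{l-1}$. Since
$\V_0$ is empty, we can take $\Phi_0=\Id_{\V}$.

Suppose that $\Phi_l$ is given, and consider the compact set $A=\set{l\leq g\leq l+1}$. Composing finitely many maps from
Lemma~\ref{lem:local}, we obtain an $(l-1)$-descent $\psi$ which is active at every point of $A$. Let $R$ be the open set
of points near which $\psi$ has rank at most $m$. Every point of the compact set $A\setminus R$ is moved by $\psi$, so
there is an integer $k\geq1$ with
\[
 g\circ\psi\leq g-1/k\qquad\text{on }A\setminus R.
\]
Put $\Phi_{l+1}=\Phi_l\circ\psi^k$. The required homotopy exists because $\psi^k$ is an $(l-1)$-descent. To check the
rank at $p\in\V_{l+1}$, consider the points $p,\psi(p),\dots,\psi^{k-1}(p)$ of $\V_{l+1}$.
\begin{itemize}
\item If one of them lies in $R$, then $\psi^k$ has rank at most $m$ at $p$.
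\item Otherwise one of them lies in $\V_l$, or all of them lie in $A\setminus R$. Either way $\psi^k(p)\in\V_l$, so
$\Phi_l$ has rank at most $m$ at $\psi^k(p)$.
\end{itemize}
In both cases $\Phi_{l+1}$ has rank at most $m$ at $p$, which completes the induction.

Near any given point the sequence $(\Phi_l)$ is eventually constant, so its limit $\Phi$ is smooth, equivariant and of rank
at most $m$. Run the homotopy from $\Phi_l$ to $\Phi_{l+1}$ during the interval $[1-2^{-l},1-2^{-l-1}]$. Near any given
point all but finitely many of these homotopies are stationary, so together they form an equivariant homotopy from
$\Id_{\V}$ to $\Phi$.
\end{proof}

\section{Applications}
\label{sec:applications}
For completeness we recall how Theorem~\ref{thm:upperbound} follows; the reduction is that of \cite[Section 7]{Bianchi}.

\begin{proof}[Proof of Theorem \ref{thm:upperbound}]
Let $X$ be $F_n$ or $C_n$, and let $X^0\subset X$ consist of the configurations with barycentre $0$. Translation gives an
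equivariant homeomorphism $\C\times X^0\cong X$. Moving the first coordinate along straight segments shows that
$\TC_{\T}(X)\leq\TC_{\T}(X^0)$.

In both cases $X^0$ is a discriminantal variety in $\C^{n-1}$, on which rotations act by scalar multiplication. For $F_n$,
use the first $n-1$ points $w_1,\dots,w_{n-1}$ as coordinates, each of weight $1$, and take
$\Delta=\prod_{1\leq i<j\leq n}(w_i-w_j)$ with $w_n=-w_1-\dots-w_{n-1}$. For $C_n$, identify a configuration with the
polynomial $w^n+z_2w^{n-2}+\dots+z_n$ vanishing on it. The coordinate $z_j$ has weight $j$, and $\Delta$ is the classical
discriminant, which is weighted homogeneous of degree $n(n-1)$.

All weights are positive, so every point of $\C^{n-1}$ other than the origin has finite stabiliser. The origin is not in
$X^0$, as $n\geq2$. Theorem~\ref{thm:main} with $(m,s,t)=(n-1,1,0)$ gives $\TC_{\T}(X^0)\leq 2n-3$.
\end{proof}

\section{Outlook: other groups and explicit motion planners}
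\label{sec:outlook}
We never used that $G$ is abelian or connected. If $G$ is any compact Lie group acting on $\C^m$ by unitary maps
preserving $|\Delta|$, and all orbits in $\V$ have dimension at least $r$, then Sections~\ref{sec:strategy}
and~\ref{sec:good} prove
\[
 \TC_G(\V)\leq\min\set{\deg\Delta,\ 2m-r}.
\]
On the other hand, the argument does not produce the finite equivariant CW model of $\V\times\V$ that is obtained
along the way in \cite{Bianchi}.

In \cite[Section 8]{Bianchi}, listing the critical orbits of a Morse function is singled out as the main obstacle to an
explicit optimal motion planner on $C_n$. In our planner the middle part of each path is given by the formula of
Lemma~\ref{lem:arcs}, and almost every small positive vector $(a_j)$ can be used. The map $\Phi$, however, depends on choices
made by compactness near the critical set of $g$, and we do not know a closed formula for it.

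\begin{thebibliography}{99}

\bibitem{AF}
A.~Andreotti and T.~Frankel.
\newblock The Lefschetz theorem on hyperplane sections.
\newblock {\em Ann. of Math.}, 69:713--717, 1959.

\bibitem{AG}
A.~Andreotti and H.~Grauert.
\newblock Th\'eor\`emes de finitude pour la cohomologie des espaces complexes.
\newblock {\em Bull. Soc. Math. France}, 90:193--259, 1962.

\bibitem{AD}
R.~S. Arora and N.~Daundkar.
\newblock Equivariant and invariant parametrized topological complexity.
\newblock arXiv:2412.12921, 2024.

\bibitem{Bianchi:HcPn}
A.~Bianchi.
\newblock On the homology of the commutator subgroup of the pure braid group.
\newblock arXiv:1905.05099, 2019.

\bibitem{Bianchi}
A.~Bianchi.
\newblock An upper bound on the topological complexity of discriminantal varieties.
\newblock arXiv:2010.09615, 2020.

\bibitem{BianchiRecio}
A.~Bianchi and D.~Recio-Mitter.
\newblock Topological complexity of unordered configuration spaces of surfaces.
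\newblock {\em Algebr. Geom. Topol.}, 19:1359--1384, 2019.

\bibitem{Bredon}
G.~E. Bredon.
\newblock {\em Introduction to Compact Transformation Groups}.
\newblock Academic Press, 1972.

\bibitem{CG12}
H.~Colman and M.~Grant.
\newblock Equivariant topological complexity.
\newblock {\em Algebr. Geom. Topol.}, 12:2299--2316, 2012.

\bibitem{CLOT}
O.~Cornea, G.~Lupton, J.~Oprea, and D.~Tanr\'e.
\newblock {\em Lusternik--Schnirelmann Category}, volume 103 of {\em Mathematical Surveys and Monographs}.
\newblock Amer. Math. Soc., 2003.

\bibitem{Farber}
M.~Farber.
\newblock Topological complexity of motion planning.
\newblock {\em Discrete Comput. Geom.}, 29:211--221, 2003.

\bibitem{FY}
M.~Farber and S.~Yuzvinsky.
\newblock Topological robotics: subspace arrangements and collision free motion planning.
\newblock {\em Amer. Math. Soc. Transl. Ser. 2}, 212:145--156, 2004.

\bibitem{Grant}
M.~Grant.
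\newblock Topological complexity, fibrations and symmetry.
\newblock {\em Topology Appl.}, 159:88--97, 2012.

\bibitem{GM}
D.~Gromoll and W.~Meyer.
\newblock On differentiable functions with isolated critical points.
\newblock {\em Topology}, 8:361--369, 1969.

\bibitem{Illman}
S.~Illman.
\newblock The equivariant triangulation theorem for actions of compact Lie groups.
\newblock {\em Math. Ann.}, 262:487--501, 1983.

\bibitem{Sard}
A.~Sard.
\newblock The measure of the critical values of differentiable maps.
\newblock {\em Bull. Amer. Math. Soc.}, 48:883--890, 1942.

\bibitem{Wasserman}
A.~Wasserman.
\newblock Equivariant differential topology.
\newblock {\em Topology}, 8:127--150, 1969.

\end{thebibliography}

\end{document}
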